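\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
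\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\noise}{\mathsf{T}}
\newcommand{\anear}{\alpha_{\mathrm{near}}}
\newcommand{\Btw}{\mathrm{Btw}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Hardness and approximation algorithms\\ for nearly satisfiable ordering CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ordering constraint satisfaction problems (ordering CSPs) in the nearly satisfiable regime, where some ordering of the $n$ variables violates only a $1/\polylog(n)$ fraction of the constraints. Makarychev recently asked which ordering CSPs admit a nontrivial approximation in this regime. He gave a framework for designing algorithms and conjectured that it is optimal. The known approximation resistance of ordering CSPs does not apply here: it comes from Unique Games, which are easy when the error is this small.

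Our main theorem turns every integrality gap of a simple semidefinite program into a hardness result that holds even for error $2^{-(\log n)^b}$, for any $b<1$. The proof starts from the Unique Games Theorem with constant parameters. It then makes the error exponentially small by taking a Cartesian power of the instance and sampling a sparse subinstance.

Assuming that NP has no randomized quasi-polynomial-time algorithms, we obtain the following consequences. One can satisfy a $1-o(1)$ fraction of the constraints if and only if every predicate is a conjunction of clauses $x_i<x_j$. For every ordering CSP whose satisfiability problem is tractable, we determine the approximation threshold and show that Makarychev's framework attains it. In general, however, the conjecture is false: we give an algorithm that reaches the optimal threshold $1/2$ for Betweenness, where the framework gives $1/3$. Finally, we determine the threshold of every predicate of arity~3.
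\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Ordering CSPs}
In this paper, we prove hardness results and design an algorithm for instances of ordering CSPs that are very close to being satisfiable. For CSPs over finite domains, nearly satisfiable instances are well understood. Barto and Kozik~\cite{BartoKozik} determined which CSPs have robust algorithms, and Raghavendra~\cite{Raghavendra} showed that, under the Unique Games Conjecture~\cite{Khot}, semidefinite programming gives the best possible approximation. Much less is known when the solution is an ordering.

\begin{definition}[Ordering CSP]
An \emph{ordering predicate} $\varphi$ of arity $k$ is given by a nonempty set of permutations $\Sat(\varphi)\subseteq\Sk$. Distinct numbers $x_1,\dots,x_k$ satisfy $\varphi$ if the permutation that maps $i$ to the rank of $x_i$ lies in $\Sat(\varphi)$. A \emph{language} $\Pi$ is a finite set of predicates.

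An instance $\calI$ of $\CSP(\Pi)$ consists of a finite set of variables and a probability distribution on constraints $C=\varphi(v_1,\dots,v_k)$, where $\varphi\in\Pi$ and the variables $v_i$ are distinct. We write $\wt(C)$ for the probability of $C$. The \emph{value} $\val(\calI)$ is the largest weight of constraints satisfied by one ordering of the variables. The instance is \emph{$\alpha$-satisfiable} if $\val(\calI)\ge\alpha$.
\end{definition}

Guruswami, H{\aa}stad, Manokaran, Raghavendra, and Charikar~\cite{GHMRC} proved that, for every constant $\varepsilon>0$, it is Unique-Games-hard to beat a random ordering on $(1-\varepsilon)$-satisfiable instances. The Unique Games Conjecture has since been proved~\cite{UGT}. At the other extreme, Bodirsky and K\'ara~\cite{BK10} classified the languages whose satisfiable instances can be solved exactly. For Betweenness, which is NP-hard, Chor and Sudan~\cite{CS98} showed how to satisfy half of the constraints of a satisfiable instance (see also~\cite{Mak12}).

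Between these extremes lies the \emph{nearly satisfiable regime} $\varepsilon=1/\polylog(n)$. Call $\varphi$ a \emph{precedence predicate} if it is a conjunction of clauses $x_i<x_j$. For such predicates, the Feedback Arc Set algorithm of~\cite{Seymour,ENSS98} satisfies a $1-O(\varepsilon\log n\log\log n)$ fraction of the constraints. Makarychev~\cite{Mak26} used it to obtain nontrivial guarantees for hundreds of other predicates. His framework relaxes every constraint to a precedence constraint, nearly satisfies the relaxed instance, and composes the resulting ordering with a random permutation, called an IDU transformation. His work leaves two questions about this regime.
\begin{itemize}
\item \textbf{Approximability.} Which ordering CSPs admit a nontrivial approximation, and what is the best guarantee? In particular, for which of them can we satisfy almost all constraints?
\item \textbf{Optimality of the framework.} Do the optimal algorithms fall within the framework, as conjectured in~\cite{Mak26}?
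\end{itemize}
The reduction of~\cite{GHMRC} does not help with either question. Its error is at least that of the Unique Game it starts from, and Unique Games with error $o(1/\log n)$ can be nearly solved in polynomial time~\cite{Trevisan,GT06}.

\subsection{Overview of our results}
Throughout the paper, $k$ is the maximum arity of the language. Our hardness statements assume that $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$. They use the Unique Games Theorem~\cite{UGT}, a recent preprint, as a black box.

\begin{definition}
The \emph{threshold} $\anear(\Pi)$ is the supremum of all $\alpha$ with the following property. There are a constant $c$ and a randomized polynomial-time algorithm that, given a $(1-\log^{-c}n)$-satisfiable instance with sufficiently many variables $n$, satisfies an $\alpha$ fraction of the constraints in expectation. A predicate $\varphi$ of arity $k$ is \emph{resistant} if $\anear(\varphi)=|\Sat(\varphi)|/k!$.
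\end{definition}

\paragraph{The hardness theorem}
Our upper bound on the threshold is the integrality gap of the following semidefinite program.

\begin{definition}[Cut solution]\label{def:cut}
A \emph{cut} of $\varphi$ is a set $\{i:\sigma(i)\le r\}$ with $\sigma\in\Sat(\varphi)$ and $0\le r\le k$. A \emph{cut solution} for an instance with variable set $V$ consists of a positive semidefinite matrix $M$, indexed by $\{0\}\cup V$, and of a distribution $\lambda_C$ on the cuts of $\varphi$ for every constraint $C=\varphi(v_1,\dots,v_k)$. We require that
\[
M_{00}=1,\qquad M_{0v}=M_{vv},\qquad M_{v_iv_j}=\Pr_{S\sim\lambda_C}(i\in S\text{ and }j\in S)\quad\text{for all }i,j\in[k].
\]
The solution is \emph{nondegenerate} if $M$ is positive definite. Let $\beta(\Pi)$ be the infimum of the values of the instances that have a nondegenerate cut solution.
\end{definition}

Every satisfiable instance has a nondegenerate cut solution, given by the moments of a random initial segment of a satisfying ordering. Thus, this program is a relaxation of \emph{complete} satisfiability. We show that no algorithm for nearly satisfiable instances can do better than it.

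\begin{theorem}\label{thm:main}
For every language $\Pi$, we have $\anear(\Pi)\le\beta(\Pi)$.

Moreover, suppose that $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(2^{\polylog (n)})$. Then, for all $b<1$ and $\eta>0$, no randomized polynomial-time algorithm distinguishes $(1-2^{-(\log n)^b})$-satisfiable instances from instances of value at most $\beta(\Pi)+\eta$.
\end{theorem}

To state the consequences, we recall some definitions from~\cite{Mak26}. A \emph{relaxation} $\Pi'$ of $\Pi$ replaces each predicate $\varphi$ with a predicate $\varphi'$ that it implies. A \emph{Not-First clause} has the form $x_i>\min_{j\in A}x_j$, and a \emph{Not-Last clause} has the form $x_i<\max_{j\in A}x_j$, where $i\notin A$. The relaxations $\varphi_L$, $\varphi_R$, and $\varphi_\varepsilon$ are the conjunctions of all Not-First clauses, all Not-Last clauses, and all clauses $x_i<x_j$ implied by $\varphi$, respectively. We call $\Pi$ \emph{tractable} if $\Pi=\Pi_L$ or $\Pi=\Pi_R$. Unless $\mathrm{P}=\mathrm{NP}$, these are exactly the languages for which satisfiability can be decided in polynomial time~\cite{BK10,Mak26}. Finally, $p^*(\Pi'\to\Pi)$ denotes the best guarantee that an IDU transformation gives for $\Pi$, starting from a solution to the relaxation $\Pi'$ (see Section~\ref{sec:applying}). Makarychev proved that
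\begin{equation}\label{eq:framework}
\anear(\Pi)\ge p^*(\Pi_\varepsilon\to\Pi),
\end{equation}
and that $p^*$ can be computed to any precision.

\begin{theorem}\label{thm:beta}
I. For every language, $\beta(\Pi)\le\min\{p^*(\Pi_L\to\Pi),\,p^*(\Pi_R\to\Pi)\}$.

II. Suppose that there is a random cut $S$ of $\varphi$ for which $\Pr(i\in S,\,j\notin S)$ is the same positive number for all $i\ne j$. Then $\beta(\varphi)\le|\Sat(\varphi)|/k!$, and so $\varphi$ is resistant.
\end{theorem}

\begin{example}\label{ex:designs}
Item~II applies whenever every variable comes first in some satisfying order, or every variable comes last in one: let $S$ be a random singleton, or its complement. This covers all but a vanishing fraction of the predicates of arity $k$, as $k\to\infty$. It also covers the tractable predicate $x_1>\min(x_2,x_3)$. Satisfiable instances of this predicate are solved by a greedy algorithm, yet on nearly satisfiable ones it is hard to beat $2/3$.
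\end{example}

\paragraph{A dichotomy, and the threshold of tractable languages}
Item~I gives a complete answer to the question of when almost all constraints can be satisfied. It also proves the conjecture of~\cite{Mak26}, in this regime, for all tractable languages.

\begin{theorem}\label{thm:dichotomy}
If all predicates of $\Pi$ are precedence predicates, then $\anear(\Pi)=1$. Otherwise, $\anear(\Pi)\le1-1/k!$.
\end{theorem}

\begin{theorem}\label{thm:tractable}
If $\Pi$ is tractable, then $\anear(\Pi)=p^*(\Pi_\varepsilon\to\Pi)$. The same holds for every language with $\Pi_L=\Pi_\varepsilon$ or $\Pi_R=\Pi_\varepsilon$.
\end{theorem}

\paragraph{An algorithm outside the framework}
In Section~\ref{sec:algorithm}, we give an algorithm for all languages that does not go through precedence constraints. It refutes the conjecture. Let $\Btw_k$ be the predicate $(x_1<\dots<x_k)\vee(x_1>\dots>x_k)$, so that $\Btw_3$ is Betweenness.

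\begin{theorem}\label{thm:btw}
For every $k\ge3$, we have $\anear(\Btw_k)=2^{2-k}$, whereas the framework guarantees only $2/k!$. In particular, for $1/n\le\varepsilon\le1/2$, one can satisfy a $\frac12-O\bigl(\frac{\log\log n}{\log(1/\varepsilon)}\bigr)$ fraction of the constraints in a $(1-\varepsilon)$-satisfiable instance of Betweenness.
\end{theorem}

Choosing a different relaxation does not rescue the framework. We show that no relaxation of Betweenness, other than the constant-true one, can be nearly satisfied in polynomial time (Corollary~\ref{cor:no-relaxation}). Our bounds also settle arity~3.

\begin{theorem}\label{thm:arity3}
Every predicate of arity~3, other than the precedence predicates and Betweenness, is resistant.
\end{theorem}

We do not determine the threshold of every NP-hard language. Already for predicates of arity~4, we do not know whether $\anear=\beta$ always holds.

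\paragraph{Related work}
The closest works are~\cite{GHMRC} and~\cite{Mak26}. Tamaki and Yoshida~\cite{TY14} characterized the robustly approximable temporal CSPs for constant $\varepsilon$. Austrin, Manokaran, and Wenner~\cite{AMW15} proved hardness results for several ordering CSPs without Unique Games, also for constant $\varepsilon$. Minimization problems related to Not-First clauses, such as Min Horn Deletion, are known to be very hard to approximate~\cite{KSTW}. Such results do not show that a constant fraction of the constraints must be violated.

Section~\ref{sec:ug} is Raghavendra's reduction~\cite{Raghavendra}, adapted to orderings with ideas from~\cite{GHMRC,AMW15}. Displacements on many scales, which we use in Section~\ref{sec:ties}, appear in~\cite{GHMRC}. The geometric weights in Section~\ref{sec:gaps} resemble those in the Horn SAT gap of Guruswami and Zhou~\cite{GZ12}. Item~II of Theorem~\ref{thm:beta} is an analogue of the pairwise independence condition of Austrin and Mossel~\cite{AM09}. Sampling a sparse instance and deleting its cycles goes back to Erd\H{o}s~\cite{Erdos}, and Bafna and Vyas~\cite{BV19} improve the completeness of other CSPs by a different method. Our algorithm combines the random projection of~\cite{CS98} with recursive partitioning and region growing, as in~\cite{Seymour,ENSS98}.

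\section{Technical overview}\label{sec:overview}
The hardness proof rests on a notion of approximate satisfiability that is stronger than having value close to~$1$.

\begin{definition}[Loss]\label{def:loss}
Let $\Phi$ be a real function on the variables, which we call a \emph{potential}. The \emph{loss} of a constraint $C=\varphi(v_1,\dots,v_k)$ is
\[
\ell(C)=\min_{\sigma\in\Sat(\varphi)}\ \sum_{i,j:\ \sigma(i)<\sigma(j)}e^{\Phi(v_i)-\Phi(v_j)}.
\]
The loss of $\Phi$ is $\Exp_C[\ell(C)]$.
\end{definition}

A constraint satisfied with a large margin costs almost nothing, a tie costs a constant, and a violation costs an amount exponential in its size. The main observation is that a sufficiently small \emph{constant} loss can be converted into a tiny error.

Suppose that $\calI$ has a bounded potential with loss $\delta$. Consider the Cartesian power of $\calI$, whose variables are $t$-tuples and whose constraints act on one coordinate. Its value is no larger than that of $\calI$, and the sum of the $t$ potentials still has loss $\delta$. What we gain is uniformity: at all but an $e^{-\Omega(t)}$ fraction of the tuples, the average loss of the incident constraints is $O(\delta)$. We now make copies of the variables and sample a subinstance of average degree about $d$. A degree $d$ that depends only on $k$ and the desired accuracy preserves the value, so we may assume that $\delta\ll1/d$. Replace each sampled constraint with the arcs of its best satisfying order. The factors $e^{\Phi(u)-\Phi(v)}$ cancel along every directed cycle, and this shows that the number of cycles is tiny. After we delete them, a topological ordering satisfies all remaining constraints.

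It remains to prove hardness with a small constant loss. The hard instances of~\cite{GHMRC} have large loss, as they must: for the predicate $x_1<x_2$, minimizing the loss is a convex problem. We need a solution to the standard semidefinite program, over a finite domain, in which constraints are \emph{never} violated and only rarely tied. We construct it from a nondegenerate cut solution in Section~\ref{sec:ties}. The variables of a constraint start at a common random point of a long interval, and those in a random cut jump to the left. The remaining ties are broken on a random scale. Since there are many scales, this changes the correlations only slightly, and nondegeneracy absorbs the change. The reduction from Unique Games in Section~\ref{sec:ug} does create violations, but their probability can be fixed after the length of the interval.

\section{Applying the hardness theorem to nearly satisfiable ordering CSPs}\label{sec:applying}
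\subsection{The reduction}
We prove hardness in a slightly more general form. Fix a relaxation $\Pi'$ of $\Pi$, possibly $\Pi$ itself, and let $\val'(\calI)$ be the value of the relaxed instance.

\begin{theorem}\label{thm:reduction}
Let $\calG$ be an instance of $\CSP(\Pi)$ with a nondegenerate cut solution, and let $\eta>0$. There are a constant $c>0$ and a randomized algorithm with the following property. Given a 3SAT formula of size $s$ and an integer $t\ge1$, it runs in time $s^{O(t)}$ and outputs an unweighted instance $\calJ$ of $\CSP(\Pi)$ such that, with probability at least $2/3$:
\begin{itemize}
\item if the formula is satisfiable, then $\val(\calJ)\ge1-e^{-ct}/c$;
\item otherwise, $\val'(\calJ)\le\val'(\calG)+\eta$.
\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:amplify}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Pi'=\Pi$ and choose $\calG$ with value close to $\beta(\Pi)$. The number $n$ of variables of $\calJ$ satisfies $\log n=O(t\log s)$. If $t$ is a large multiple of $\log\log s$, then the error $e^{-ct}/c$ is below any prescribed power of $1/\log n$. An algorithm with guarantee above $\val(\calG)+\eta$, run several times, would then decide 3SAT. For the second statement, take $t=\lceil\log^a s\rceil$ with $a>b/(1-b)$, so that $(\log n)^b=o(t)$.
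\end{proof}

\begin{remark}
The error cannot be pushed to $o(1/n)$. Suppose that $\Pi=\Pi_L$, and build an ordering from left to right. At each step, place the remaining variable that violates the smallest weight of constraints by preceding all other remaining variables. The remaining variable that comes first in an optimal ordering costs at most $\varepsilon$. So this algorithm satisfies a $1-n\varepsilon$ fraction of the constraints.
\end{remark}

\subsection{Tractable languages and the dichotomy}
The guarantee $p^*$ is defined by
\[
p^*(\Pi'\to\Pi)=\inf_{n\ge k}\ \max_{\sigma_n}\ \min_C\ \Pr(\sigma_n\text{ satisfies }C).
\]
Here $\sigma_n$ ranges over random permutations of $[n]$, and $C$ ranges over the constraints on $[n]$ whose relaxation is satisfied by the identity. This is the supremum of the quantity $p(\Pi'\to\Pi,\boldsymbol{\sigma})$ of~\cite{Mak26} over all weak IDU transformations $\boldsymbol{\sigma}$. By the minimax theorem,
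\begin{equation}\label{eq:minimax}
p^*(\Pi'\to\Pi)=\inf\{\val(\calI):\val'(\calI)=1\}.
\end{equation}
Consider the instance on $[k]$ with the constraints $\varphi(\tau(1),\dots,\tau(k))$ for $\tau\in\Sat(\varphi')$, all of equal weight. The identity satisfies its relaxation, and every ordering satisfies at most $|\Sat(\varphi)|$ of its constraints. Hence,
\begin{equation}\label{eq:counting}
p^*(\Pi'\to\Pi)\le|\Sat(\varphi)|/|\Sat(\varphi')|\qquad\text{for every }\varphi\in\Pi.
\end{equation}

\begin{claim}\label{claim:LR}
If $\varphi=\varphi_R$, then $\varphi_L=\varphi_\varepsilon$. Symmetrically, if $\varphi=\varphi_L$, then $\varphi_R=\varphi_\varepsilon$.
\end{claim}
\begin{proof}
Suppose that $\varphi=\varphi_R$ implies $x_i>\min_{j\in A}x_j$. It suffices to show that $\varphi$ implies $x_i>x_j$ for some $j\in A$. If it does not, then for every $j\in A$ there is a satisfying vector $a^j\in\bbR^k$ with $a^j_i=0<a^j_j$. Not-Last clauses are preserved by coordinatewise maxima and by small perturbations. So a generic perturbation of $\max_{j\in A}a^j$ satisfies $\varphi$. But it has $x_i<x_j$ for all $j\in A$, a contradiction.
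\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tractable}]
By Claim~\ref{claim:LR}, a tractable language has $\Pi_L=\Pi_\varepsilon$ or $\Pi_R=\Pi_\varepsilon$. In either case, the upper bound of Theorems~\ref{thm:main} and~\ref{thm:beta} matches~\eqref{eq:framework}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first statement follows from~\cite{Seymour,ENSS98}. If $\varphi\in\Pi$ is not a precedence predicate, then $\varphi\ne\varphi_R$ or $\varphi\ne\varphi_L$, by Claim~\ref{claim:LR}. For that relaxation, the ratio in~\eqref{eq:counting} is at most $1-1/k!$. Now apply Theorems~\ref{thm:main} and~\ref{thm:beta}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
We write every constraint as if it had arity $k$; nothing changes for smaller arities. We discard constraints of weight zero and variables that occur in no constraint.

\subsection{Sampling constraints}
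A \emph{blow-up} of an instance replaces each variable with one or more copies. A random constraint of the blow-up is a random original constraint in which each variable is replaced with an independent uniformly random copy. Blowing up does not increase $\val'$, since an ordering of the copies induces a random ordering of the original variables.

\begin{lemma}\label{lem:sampling}
For every $\eta>0$, there is an integer $d=d(k,\eta)$ with the following property. Let $\calJ$ consist of $m\ge dN$ independent random constraints from an instance $\calI$ with $N$ variables. Then $\val'(\calJ)\le\val'(\calI)+\eta$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
Any $2m$ constraints involve a graph of at most $mk^2$ pairs of variables. An ordering affects these constraints only through the acyclic orientation that it induces on the graph. An acyclic orientation is determined by its outdegrees, because two orientations with equal outdegrees differ on a union of directed cycles. So there are at most $\prod_v(1+\deg v)\le(1+2mk^2/N)^N$ orientations. By the Vapnik--Chervonenkis inequality~\cite{VC71}, the probability that the sample changes the value of some ordering by more than $\eta$ is at most
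\[
4\,(1+2mk^2/N)^N e^{-m\eta^2/8}.
\]
This is less than $0.1$ once $m/N$ exceeds a constant that depends on $k$ and $\eta$.
\end{proof}

An instance is \emph{linear} if no two of its constraints share two variables.

\begin{lemma}\label{lem:linear}
For every instance $\calG$ and $\eta>0$, there is a linear instance $\calG_1$ with $\val'(\calG_1)\le\val'(\calG)+\eta$ whose constraints belong to a blow-up of $\calG$. If $\calG$ has a nondegenerate cut solution, then so does $\calG_1$.
\end{lemma}
\begin{proof}
Let $W$ be the variable set of $\calG$. Take $r$ copies of each variable, and sample $dr|W|$ constraints, where $d=d(k,\eta/2)$. Two samples share two variables with probability at most $k^4/r^2$. So the expected number of such pairs is bounded independently of $r$. Delete one constraint from each pair. For large $r$, Lemma~\ref{lem:sampling} shows that the result has the required value with positive probability.

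Given a nondegenerate solution $M$, subtract a small $c>0$ from every diagonal entry other than $M_{00}$, so that the matrix remains positive definite. Duplicate its rows and columns according to the blow-up. Then add $c$ to every diagonal entry other than $M_{00}$. The new matrix is positive definite and agrees with $M$ on every constraint.
\end{proof}

\subsection{Unique Games and invariance}
A \emph{Unique Game} is a bipartite graph with a permutation $\rho_{ab}$ of $[R]$ on each edge $(a,b)$. A labeling $l$ of the vertices by elements of $[R]$ satisfies the edge if $l(a)=\rho_{ab}(l(b))$.

\begin{theorem}[\cite{UGT}]\label{thm:ugt}
For all $\zeta,\zeta'\in(0,1/2)$, there are an integer $R$ and a polynomial-time reduction from 3SAT to Unique Games with $R$ labels such that the following holds. If the formula is satisfiable, then some labeling satisfies a $1-\zeta$ fraction of the edges. Otherwise, no labeling satisfies more than a $\zeta'$ fraction.
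\end{theorem}

Let $(\Omega,\mu)$ be a finite probability space, and let $f:\Omega^R\to[0,1]$. The \emph{influence} $\Inf_r(f)$ is the expected variance of $f$ in coordinate $r$. The noise operator $\noise=\noise_{1-\zeta}$ averages $f$ over resampling each coordinate from $\mu$, independently, with probability $\zeta$. We use two standard facts~\cite{ODonnell}. First, $\sum_r\Inf_r(\noise f)\le1/\zeta$. Second, there is $p=p(\mu,\zeta)<2$ such that $\|\noise f\|_2\le\|f\|_p$ (hypercontractivity). We also use the invariance principle in its Lipschitz form.

\begin{theorem}[\cite{MOO,IM12}]\label{thm:invariance}
Let $X$ be a finitely supported random vector with mean zero, and let $G$ be a centered Gaussian vector with the same covariance. For all $m,K,\zeta,\eta>0$, there is $\tau_0>0$ such that the following holds for every $R$. Let $X^1,\dots,X^R$ and $G^1,\dots,G^R$ be independent copies of $X$ and $G$. Let $P=(P_1,\dots,P_m)$ be polynomials in which every monomial has degree at most one in each copy. Suppose that each $P_j(X^1,\dots,X^R)$ equals $\noise h_j$ for a $[0,1]$-valued function $h_j$ and has all influences at most $\tau_0$. Then, for every $K$-Lipschitz function $\Psi:\bbR^m\to\bbR$,
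\[
\bigl|\Exp\,\Psi(P(X^1,\dots,X^R))-\Exp\,\Psi(P(G^1,\dots,G^R))\bigr|\le\eta.
\]
\end{theorem}

\section{From cut solutions to solutions with few ties}\label{sec:ties}
\begin{definition}\label{def:finite}
Let $\Omega=\{0,\dots,L\}$. A \emph{finite solution with tie probability $\theta$} for an instance $\calG$ consists of a distribution $\mu_v$ with full support on $\Omega$ for each variable, a distribution $\mu_C$ on $\Omega^k$ for each constraint, and linear maps $w_v$ from $\bbR^\Omega$ to a common Euclidean space. For each constraint $C=\varphi(v_1,\dots,v_k)$ and $x\sim\mu_C$, we require the following.
\begin{enumerate}
\item We have $x_i\sim\mu_{v_i}$ and $\langle w_{v_i}(f),w_{v_j}(g)\rangle=\Exp[f(x_i)g(x_j)]$ for all $i,j\in[k]$ and $f,g\in\bbR^\Omega$.
\item With probability $1$, there is $\sigma\in\Sat(\varphi)$ such that $x_i\le x_j$ whenever $\sigma(i)<\sigma(j)$.
\item The numbers $x_1,\dots,x_k$ are distinct with probability at least $1-\theta$.
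\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ties}
A linear instance with a nondegenerate cut solution has a finite solution with tie probability $\theta$ for every $\theta>0$.
\end{theorem}

\begin{proof}
Let $M$ and $(\lambda_C)$ form the cut solution. Let $e_0$ and $(e_v)$ be vectors with Gram matrix $M$, and let $c_0>0$ be the least eigenvalue of $M$. We use a large integer $J$, and we put $H=2^J$ and $K=(k+1)H$. The constants in $O(\cdot)$ depend on the instance and its cut solution, but not on $J$ or $L$.

\paragraph{Displacements}
Choose $T$ uniformly from $\{0,\dots,H-1\}$. Independently, choose a scale $h$ uniformly from $\{1,2,4,\dots,H/2\}$, and then choose $U_v$ uniformly from $\{0,\dots,h-1\}$, independently for each variable $v$. Note that $\Exp h=(H-1)/J=\frac2J\Exp T$.

Fix a constraint $C=\varphi(v_1,\dots,v_k)$. For each cut $S$ of $\varphi$, fix $\sigma_S\in\Sat(\varphi)$ in which $S$ comes first. Since $M$ is positive definite, the vectors $(1,\one_S)$, for $S$ in the support of $\lambda_C$, span $\bbR^{k+1}$. Therefore, for large $J$, there is a distribution $\lambda'_C$ on the same support, at total variation distance $O(1/J)$ from $\lambda_C$, that solves the perturbed linear system
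\[
\Exp_{S\sim\lambda'_C}\Bigl[\one_S(i)-\frac2J\sigma_S(i)\Bigr]=M_{v_iv_i}\qquad\text{for all }i\in[k].
\]
With $S$ independent of $T$, $h$, and $(U_v)$, define two random vectors:
\begin{align*}
\xi^0_i&=U_{v_i}-T\one_S(i),&&\text{where }S\sim\lambda_C,\\
\xi_i&=U_{v_i}-T\one_S(i)+h\,\sigma_S(i),&&\text{where }S\sim\lambda'_C.
\end{align*}
All their coordinates lie in $[-K,K]$. The coordinates of $\xi$ are distinct and ordered according to $\sigma_S$. By the choice of $\lambda'_C$, we have $\Exp\xi_i=\Exp\xi_i^0$, and this mean depends only on the variable $v_i$.

\paragraph{Local distributions}
Let $y$ be uniform on $Y=\{-K,\dots,L+K\}$ and independent of everything else. Let $x_i$ be the point of $\Omega$ nearest to $y+\xi_i$, and let $\mu_C$ be the law of $x$. Item~2 of Definition~\ref{def:finite} holds with $\sigma=\sigma_S$. There are no ties when $K\le y\le L-K$, so item~3 holds if $L\ge4K/\theta$.

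The variable $x_i$ takes each value in $\{1,\dots,L-1\}$ with probability $1/|Y|$. It takes the values $0$ and $L$ with probabilities $(K+1-\Exp\xi_i)/|Y|$ and $(K+1+\Exp\xi_i)/|Y|$. Thus, its law $\mu_{v_i}$ has full support, depends only on $v_i$, and does not change if we replace $\xi$ with $\xi^0$. It remains to construct the maps $w_v$.

\paragraph{Vectors for $\xi^0$}
Extend each $f\in\bbR^\Omega$ to $\bbZ$ by its value at the nearest point of $\Omega$. Define
\[
w_v^0(f)=f(y+U_v)\,e_0+\bigl(f(y+U_v-T)-f(y+U_v)\bigr)\,e_v.
\]
We regard this random vector as an element of $L^2$, so that inner products include an expectation. The first two moments of $\one_S$ under $\lambda_C$ are given by $M$. Hence,
\[
\langle w^0_{v_i}(f),w^0_{v_j}(g)\rangle=\Exp[f(y+\xi^0_i)\,g(y+\xi^0_j)]\qquad\text{for all }i,j\in[k].
\]
Put $\calE(f)=\Exp_T\sum_{z\in\bbZ}(f(z-T)-f(z))^2$. The coefficient of $e_v$ above vanishes for $y\notin Y$. So the bound $M\succeq c_0I$ gives, for all functions $(f_v)$,
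\begin{equation}\label{eq:slack}
\Bigl\|\sum_vw^0_v(f_v)\Bigr\|^2\ge\frac{c_0}{|Y|}\sum_v\calE(f_v).
\end{equation}

\paragraph{Replacing $\xi^0$ with $\xi$}
For $i\ne j$, let
\[
D(f,g)=\Exp[f(y+\xi_i)g(y+\xi_j)]-\Exp[f(y+\xi^0_i)g(y+\xi^0_j)].
\]
For $i=j$, the corresponding difference is zero, since the marginals agree. We prove below that
\begin{equation}\label{eq:perturbation}
|D(f,g)|\le\frac{O(1/J)}{|Y|}\sqrt{\calE(f)\calE(g)}.
\end{equation}
Consider the symmetric bilinear form on $\bigoplus_v\bbR^\Omega$ defined by the vectors $w^0_v$. For every pair of distinct variables that lie in a common constraint, add the form $D$ to the corresponding block. This is well defined because the instance is linear. By~\eqref{eq:slack} and~\eqref{eq:perturbation}, the new form is positive semidefinite for large $J$. It is therefore the Gram form of linear maps $w_v$, and these satisfy item~1. We fix such a $J$ and then take $L\ge4K/\theta$.

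\paragraph{Proof of~\eqref{eq:perturbation}}
Let $\Delta=\xi_j-\xi_i$ and $\Delta^0=\xi^0_j-\xi^0_i$. Let $\kappa$ be the law of $\Delta$ minus the law of $\Delta^0$, and let $\hat\kappa(\omega)=\sum_a\kappa(a)e^{\ii\omega a}$. Subtract $\Exp[(fg)(y+\xi_i)]=\Exp[(fg)(y+\xi^0_i)]$ from both terms of $D$. The difference $g(y+\xi_j)-g(y+\xi_i)$ vanishes for $y\notin Y$, and the same is true for $\xi^0$. So
\[
|Y|\,D(f,g)=\sum_{z\in\bbZ}f(z)\sum_{a\in\bbZ}\kappa(a)\,g(z+a).
\]
The signed measure $\kappa$ has finite support, total mass zero, and mean zero. Thus, $\hat\kappa(\omega)/|e^{\ii\omega}-1|^2$ is a trigonometric polynomial. The difference function $\nabla f(z)=f(z+1)-f(z)$ has finite support. Summation by parts and Parseval's identity give
\[
|Y|\,|D(f,g)|\le\int_{-\pi}^{\pi}\frac{|\hat\kappa(\omega)|}{|e^{\ii\omega}-1|^2}\,|\widehat{\nabla f}|\,|\widehat{\nabla g}|\,\frac{d\omega}{2\pi},
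\qquad
\calE(f)=\int_{-\pi}^{\pi}\frac{\Exp|e^{\ii\omega T}-1|^2}{|e^{\ii\omega}-1|^2}\,|\widehat{\nabla f}|^2\,\frac{d\omega}{2\pi}.
\]
By the Cauchy--Schwarz inequality, it suffices to show that, for $|\omega|\le\pi$,
\[
\Exp|e^{\ii\omega T}-1|^2=\Omega(\min(1,H^2\omega^2))\qquad\text{and}\qquad|\hat\kappa(\omega)|=O(1/J)\cdot\min(1,H^2\omega^2).
\]
We use that the characteristic function of the uniform distribution on $r$ consecutive integers has absolute value at most $\pi/(r|\omega|)$. This proves the first bound when $H|\omega|>2\pi$. When $H|\omega|\le2\pi$, the values $T\in[H/4,H/2]$ contribute $\Omega(H^2\omega^2)$.

For the second bound, let $\Delta'=\Delta-h(\sigma_S(j)-\sigma_S(i))$. The laws of $\Delta'$ and $\Delta^0$ are at total variation distance $O(1/J)$. Conditioning on $S$, $T$, and $h$, and averaging over $U_{v_i}$ and $U_{v_j}$, we get
\[
|\Exp e^{\ii\omega\Delta}-\Exp e^{\ii\omega\Delta'}|\le\frac1J\sum_{h}kh|\omega|\cdot\min\Bigl(1,\frac{\pi^2}{h^2\omega^2}\Bigr)=O(1/J),
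\]
since $h$ runs over powers of two. Hence, $|\hat\kappa(\omega)|=O(1/J)$ for all $\omega$. Next, as $\kappa$ has mass and mean zero, $\hat\kappa(\omega)=\Exp\psi(\Delta)-\Exp\psi(\Delta^0)$ for $\psi(a)=e^{\ii\omega a}-1-\ii\omega a$. On $[-2K,2K]$, we have $|\psi|\le2K^2\omega^2$ and $|\psi'|\le2K\omega^2$. Comparing $\Delta$ with $\Delta'$, and then $\Delta'$ with $\Delta^0$, we obtain
\[
|\hat\kappa(\omega)|\le2K\omega^2\cdot k\,\Exp h+O(1/J)\cdot K^2\omega^2=O(H^2\omega^2/J).\qedhere
\]
\end{proof}

\section{From few ties to hard instances with small loss}\label{sec:ug}
\begin{theorem}\label{thm:ug}
Suppose that $\calG$ has finite solutions with arbitrarily small tie probability. For all $\eta,\delta>0$, there are a constant $B$ and a polynomial-time reduction from 3SAT to instances $\calI$ of $\CSP(\Pi)$ such that:
\begin{itemize}
\item if the formula is satisfiable, then $\calI$ has a potential with values in $[0,B]$ and loss at most $\delta$;
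\item otherwise, $\val'(\calI)\le\val'(\calG)+\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\Lambda$ with $k^2e^{-\Lambda}\le\delta/6$, and take a finite solution on $\Omega=\{0,\dots,L\}$ with tie probability at most $\delta/(6k^2)$. Let $B=\Lambda L$, and choose $\zeta\in(0,1/2)$ with $2k^3\zeta e^B\le\delta/6$. We apply Theorem~\ref{thm:ugt} with this $\zeta$ and with a soundness $\zeta'$ that we fix at the end.

\paragraph{The instance}
Let $W$ be the variable set of $\calG$. The variables of $\calI$ are the triples $(b,v,x)$, where $b$ is a right vertex of the game, $v\in W$, and $x\in\Omega^R$. For an edge $(a,b)$, define $x^{ab}\in\Omega^R$ by $(x^{ab})_r=x_{\rho_{ab}(r)}$. A random constraint is generated as follows.
\begin{enumerate}
\item Choose the left endpoint $a$ of a random edge, and independent random neighbors $b_1,\dots,b_k$ of~$a$.
\item Choose a random constraint $C=\varphi(v_1,\dots,v_k)$ of $\calG$, and sample $(x^1,\dots,x^k)$ from $\mu_C^{\otimes R}$.
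\item Obtain $y_i\in\Omega^R$ from $x^i$ by resampling each coordinate from $\mu_{v_i}$ with probability $\zeta$.
\item Output the constraint $\varphi$ on the variables $(b_i,v_i,y_i^{ab_i})$ for $i\in[k]$.
\end{enumerate}
These variables are distinct because the $v_i$ are. We show that the loss is at most $\delta/2$ in the first case, and that $\val'(\calI)\le\val'(\calG)+3\eta/4$ in the second. This leaves room to round the distribution of $(C,y_1,\dots,y_k)$, which has constant size, to rational numbers.

\paragraph{Completeness}
Given a labeling $l$ that satisfies a $1-\zeta$ fraction of the edges, let $\Phi(b,v,x)=\Lambda x_{l(b)}$. With probability at least $1-2k\zeta$, all edges $(a,b_i)$ are satisfied and coordinate $l(a)$ is never resampled. The potentials of the $k$ variables are then $\Lambda x^1_{l(a)},\dots,\Lambda x^k_{l(a)}$. In that case, the loss is at most $k^2e^{-\Lambda}$ if there are no ties, and at most $k^2$ otherwise. The loss never exceeds $k^2e^B$. So its expectation is at most $3\cdot\delta/6$.

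\paragraph{Soundness}
Fix an ordering $\pi$ of the variables of $\calI$, viewed as an injective map to $\bbZ$. Add to each position an independent uniform number from $[0,1)$; this does not change the order. For $s\in\bbR$, let $f_{b,v,s}(x)$ be the probability that the position of $(b,v,x)$ is at most $s$. This is a function on $(\Omega^R,\mu_v^{\otimes R})$. Define
\[
F_{a,v,s}(x)=\Exp_{b\mid a}\bigl[(\noise f_{b,v,s})(x^{ab})\bigr].
\]
Call $a$ \emph{influential} if some $F_{a,v,s}$ has a coordinate with influence greater than $\tau$, where $\tau$ is chosen below. We first bound the probability that the relaxed constraint is satisfied, given a vertex $a$ that is not influential.

For each $v$, the function $s\mapsto\Exp F_{a,v,s}$ is a continuous distribution function. Cut the real line at the $q$-quantiles of all these distributions. We obtain $Q=q|W|$ intervals, some possibly empty, each of which has mass at most $1/q$ under every one of the distributions. For the $j$-th interval $(s,s']$, let $H_{v,j}=F_{a,v,s'}-F_{a,v,s}$. This function is obtained by applying $\noise$ to a $[0,1]$-valued function with mean at most $1/q$, and its influences are at most $4\tau$. Given $C$ and $x^1,\dots,x^k$, the positions of the $k$ variables are independent, and the interval containing the $i$-th one has the law $H_{v_i}(x^i)=(H_{v_i,j}(x^i))_{j\in[Q]}$.

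By the Cauchy--Schwarz inequality and hypercontractivity, two of the $k$ positions fall into the same interval with probability at most
\[
\sum_{i<i'}\sum_{j\le Q}\|H_{v_i,j}\|_2\,\|H_{v_{i'},j}\|_2\le k^2|W|\,q^{1-2/p},
\]
where $p<2$ depends only on the distributions $\mu_v$ and on $\zeta$. Choose $q$ so that this is at most $\eta/4$.

For $z_1,\dots,z_k\in\bbR^Q$, define $\Psi_C(z_1,\dots,z_k)$ as follows. Project each $z_i$ to the nearest probability vector, and sample an element of $[Q]$ from each projection independently. Then $\Psi_C$ is the probability that the samples are distinct and satisfy $\varphi'$. This is a Lipschitz function. The relaxed constraint is satisfied with probability at most
\begin{equation}\label{eq:accept}
\Exp\,\Psi_C\bigl(H_{v_1}(x^1),\dots,H_{v_k}(x^k)\bigr)+\eta/4.
\end{equation}

For each $v$, fix an orthonormal basis $1,\chi_{v,1},\dots,\chi_{v,L}$ of $L^2(\mu_v)$, and write $H_v$ as a multilinear polynomial in the variables $\chi_{v,u}(x_r)$. Let $Z_1,\dots,Z_R$ be independent standard Gaussian vectors. Let $G_v\in\bbR^Q$ be the result of substituting $\langle w_v(\chi_{v,u}),Z_r\rangle$ for $\chi_{v,u}(x_r)$. By item~1 of Definition~\ref{def:finite}, the substitution preserves covariances within every constraint. Choose $\tau$ so that Theorem~\ref{thm:invariance} applies with $\tau_0=4\tau$ and error $\eta/4$ to every constraint of $\calG$. Then the expectation in~\eqref{eq:accept} is at most $\Exp\,\Psi_C(G_{v_1},\dots,G_{v_k})+\eta/4$.

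The vectors $G_v$ are defined for all $v\in W$ simultaneously. Sample an element of $[Q]$ from the projection of each $G_v$, and sort $W$ by these elements. This random ordering shows that $\Exp\,\Psi_C(G_{v_1},\dots,G_{v_k})\le\val'(\calG)$. Hence,~\eqref{eq:accept} is at most $\val'(\calG)+\eta/2$.

\paragraph{Few vertices are influential}
Let $\mathcal{L}_b$ be the set of coordinates $r$ such that $\Inf_r(\noise f_{b,v,s})>\tau/2$ for some $v$ and $s$. For fixed $b$ and $v$, the functions $f_{b,v,s}$ increase pointwise and continuously from $0$ to $1$ as $s$ grows. So we can select at most $8/\tau+1$ of them such that every other one is within $L^1$ distance $\tau/8$, and hence $L^2$ distance $\sqrt{\tau/8}$, of a selected one. The map $f\mapsto\Inf_r(\noise f)^{1/2}$ is a seminorm bounded by $\|f\|_2$. Thus, every $r\in\mathcal{L}_b$ satisfies $\Inf_r(\noise f)>\tau/8$ for some selected function $f$. It follows that
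\[
|\mathcal{L}_b|\le L^*=|W|\,(8/\tau+1)\cdot8/(\tau\zeta).
\]
Label each influential $a$ with a coordinate $r$ that witnesses this, and label each $b$ with a random element of $\mathcal{L}_b$, if there is one. Influence is convex and at most $1$, so $\rho_{ab}^{-1}(r)\in\mathcal{L}_b$ for at least a $\tau/2$ fraction of the neighbors $b$ of an influential $a$. The labeling therefore satisfies at least a $\Pr(a\text{ is influential})\cdot\tau/(2L^*)$ fraction of the edges in expectation. Neither $\tau$ nor $L^*$ depends on $R$. So we may take $\zeta'=\eta\tau/(8L^*)$, and then $a$ is influential with probability at most $\eta/4$. We conclude that $\val'(\calI)\le\val'(\calG)+3\eta/4$.
\end{proof}

\section{From small loss to nearly satisfiable instances}\label{sec:amplify}
We now prove the amplification theorem described in Section~\ref{sec:overview}. It is essential that $\delta$ depends only on $k$ and $\eta$, and not on $B$.

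\begin{theorem}\label{thm:amplify}
For every $\eta>0$, there are $\delta=\delta(k,\eta)>0$ and a randomized algorithm with the following property. Given an instance $\calI$ and an integer $t\ge1$, it outputs in time $|\calI|^{O(t)}$ an unweighted instance $\calJ$ over the same language such that:
\begin{enumerate}
\item $\val'(\calJ)\le\val'(\calI)+\eta$ with probability at least $0.9$;
\item if $\calI$ has a potential with values in $[0,B]$ and loss at most $\delta$, then $\val(\calJ)\ge1-e^{-ct}/c$ with probability at least $0.9$, where $c=c(k,\eta,B)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=d(k,\eta)$ be as in Lemma~\ref{lem:sampling}, and let $\delta=1/(8k^2d)$. Let $V$ be the variable set of $\calI$, and let $n=|V|$. Let $\bar k\le k$ be the average arity of a constraint. Define a probability distribution on $V$ by $\nu(v)=\Pr_C(v\in C)/\bar k$, and write $\nu(\bu)=\prod_s\nu(u_s)$ for $\bu\in V^t$.

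\paragraph{The construction}
The \emph{Cartesian power} $\calI^t$ has variable set $V^t$. To generate a constraint, choose a uniform coordinate $s\in[t]$, a random constraint $\varphi(v_1,\dots,v_k)$ of $\calI$, and independent samples from $\nu$ for the other $t-1$ coordinates. Apply $\varphi$ to the $k$ tuples that have $v_1,\dots,v_k$ in coordinate $s$ and these samples elsewhere. A random constraint contains a given tuple $\bu$ with probability $\bar k\,\nu(\bu)$.

Let $N_0=(2n)^t$. Blow up $\calI^t$ by taking $n_\bu=\lceil N_0\,\nu(\bu)\rceil$ copies of each tuple $\bu$. The blow-up has at most $N_0+n^t\le2N_0$ variables. Let $\calJ$ consist of $m=2dN_0$ independent random constraints from it.

\paragraph{Item 1}
Once $s$ and the other coordinates are fixed, $\calI^t$ is a copy of $\calI$. So $\val'(\calI^t)\le\val'(\calI)$. Blowing up does not increase the value, and Lemma~\ref{lem:sampling} applies.

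\paragraph{Item 2}
Let $\Phi$ be the potential, and extend it to tuples by $\Phi(\bu)=\sum_s\Phi(u_s)$. For each constraint of $\calI$, fix a permutation $\sigma$ that attains the minimum in Definition~\ref{def:loss}. Give the constraint an \emph{arc} from its $i$-th variable to its $j$-th variable whenever $\sigma(i)<\sigma(j)$. The constraints of $\calI^t$ and $\calJ$ inherit these arcs. If the arcs of a set of constraints form an acyclic graph, then a topological ordering satisfies all of these constraints.

Let $\bar\ell(v)=\Exp[\ell(C)\mid v\in C]$. Then $\Exp_{v\sim\nu}[\bar\ell(v)]\le k\delta$ and $0\le\bar\ell(v)\le k^2e^B$. Call a tuple $\bu$, and each of its copies, \emph{good} if
\[
\frac1t\sum_{s=1}^t\bar\ell(u_s)\le2k\delta,
\]
and \emph{bad} otherwise. By Hoeffding's inequality, the bad tuples have $\nu$-measure at most $e^{-c_1t}$, where $c_1=2\delta^2/(k^2e^{2B})$. So the expected fraction of constraints of $\calJ$ that contain a bad variable is at most $ke^{-c_1t}$. We delete these constraints.

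Let $P(\bu,\bv)$ be the probability that a random constraint of $\calI^t$ has the arc $\bu\to\bv$. The two ends of an arc differ only in the chosen coordinate $s$. Hence, for every good $\bu$,
\begin{equation}\label{eq:row}
\sum_{\bv}P(\bu,\bv)\,e^{\Phi(\bu)-\Phi(\bv)}\le\frac1t\sum_{s=1}^t\bar k\,\nu(\bu)\,\bar\ell(u_s)\le2k^2\delta\,\nu(\bu).
\end{equation}
Define a matrix indexed by the good tuples:
\[
A(\bu,\bv)=\frac{m}{n_\bu}\,P(\bu,\bv)\,e^{\Phi(\bu)-\Phi(\bv)}.
\]
By~\eqref{eq:row}, its row sums are at most $2k^2\delta m/N_0=1/2$. Therefore, $\tr A^r\le n^t2^{-r}$ for every $r$.

Call a directed cycle on good variables of $\calJ$ \emph{rainbow} if its arcs come from distinct samples. One sample has an arc from a given copy of $\bu$ to a given copy of $\bv$ with probability $P(\bu,\bv)/(n_\bu n_\bv)$. Since the samples are independent, the expected number of rainbow cycles of length $r$ is at most
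\[
\sum_{\bu_1,\dots,\bu_r\text{ good}}\ \prod_{i=1}^rn_{\bu_i}\cdot\prod_{i=1}^r\frac{m\,P(\bu_i,\bu_{i+1})}{n_{\bu_i}n_{\bu_{i+1}}}=\tr A^r,
\]
where $\bu_{r+1}=\bu_1$. The equality holds because the exponential factors in $A$ cancel around a cycle. Summing over $r$, we see that the expected number of rainbow cycles is at most $n^t\le2^{-t}m$. We delete one constraint from each of them.

The remaining arcs form an acyclic graph. Indeed, suppose not, and take a shortest cycle. It is not rainbow, so it has two arcs $a\to b$ and $a'\to b'$ from the same constraint. The arcs of a constraint form a linear order on its variables. So this constraint also has the arc $a\to b'$ or the arc $a'\to b$, and either one gives a shorter cycle.

In expectation, we have deleted at most a $ke^{-c_1t}+2^{-t}$ fraction of the constraints. Item~2 follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
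By Lemma~\ref{lem:linear}, we may assume that $\calG$ is linear, at a cost of $\eta/3$ in its value. By Theorem~\ref{thm:ties}, it has finite solutions with arbitrarily small tie probability. Let $\delta=\delta(k,\eta/3)$ be as in Theorem~\ref{thm:amplify}. Apply Theorem~\ref{thm:ug} with parameters $\eta/3$ and $\delta$, and then apply Theorem~\ref{thm:amplify} to its output.
\end{proof}

\section{Constructing cut solutions}\label{sec:gaps}
In this section, we prove Theorem~\ref{thm:beta}.

\begin{lemma}\label{lem:L-solution}
If the $L$-relaxation or the $R$-relaxation of a linear instance is satisfiable, then the instance has a nondegenerate cut solution.
\end{lemma}
\begin{proof}
Reversing all predicates exchanges the two relaxations. It also complements the cuts, which corresponds to replacing each Gram vector $e_v$ with $e_0-e_v$ and preserves nondegeneracy. So it suffices to consider the $L$-relaxation. Name the variables $1,\dots,n$ so that the identity satisfies it, and let $\theta=1/(4n^2)$.

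Consider a constraint $C$ with variables $u_1<\dots<u_k$, and identify its positions with its variables. For every $r$, there is a cut $S_r$ such that
\[
u_r\in S_r\subseteq\{u_1,\dots,u_r\}.
\]
This is clear for $r=k$. For $r<k$, the identity violates the Not-First clause saying that $u_r$ is not first among $u_r,\dots,u_k$. So $C$ does not imply this clause. Take a satisfying order of $C$ that violates it, and let $S_r$ be its initial segment ending at $u_r$.

For $r=k,k-1,\dots,1$, set
\[
\lambda_C(S_r)=\theta^{u_r}-\sum_{s>r:\ u_r\in S_s}\lambda_C(S_s).
\]
By induction, $0\le\lambda_C(S_r)\le\theta^{u_r}$. These weights add up to less than $1$, and we put the remaining weight on the empty cut. Then $\Pr(u\in S)=\theta^u$ for every variable $u$ of $C$.

Define $M_{00}=1$ and $M_{0u}=M_{uu}=\theta^u$. For $u\ne v$, let $M_{uv}=\Pr_{S\sim\lambda_C}(u,v\in S)$ if a constraint $C$ contains both variables, and let $M_{uv}=0$ otherwise. This is well defined because the instance is linear. For all distinct $u,v\in\{0,\dots,n\}$, we have
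\[
0\le M_{uv}\le\theta^{\max(u,v)}\le\sqrt{\theta}\,\sqrt{M_{uu}M_{vv}}.
\]
After scaling to unit diagonal, $M$ is strictly diagonally dominant. Hence, it is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
I. By~\eqref{eq:minimax}, there is an instance with a satisfiable $L$-relaxation and value at most $p^*(\Pi_L\to\Pi)+\eta$. Apply Lemma~\ref{lem:linear} with $\Pi'=\Pi$. We obtain a linear instance of value at most $p^*(\Pi_L\to\Pi)+2\eta$. Its $L$-relaxation is satisfiable, since we can place the copies of each variable next to each other. Now apply Lemma~\ref{lem:L-solution} and let $\eta\to0$. The argument for $\Pi_R$ is the same.

II. Replace $S$ with the empty cut with probability $1/2$. By assumption, $\Pr(i\in S)=a$ and $\Pr(i,j\in S)=b<a$ for all $i\ne j$, where $a$ and $b$ do not depend on $i$ and $j$. Consider the instance with $k$ variables that applies $\varphi$ to them in all $k!$ ways. Its value is $|\Sat(\varphi)|/k!$. The second moment matrix $M$ of $(1,\one_S)$ is invariant under permutations of $[k]$, so it is a cut solution for this instance. Suppose that $z^{\intercal}Mz=\Exp(z_0+\sum_{i\in S}z_i)^2=0$. Then $z_0=0$, since $S$ is empty with positive probability. Thus, $(a-b)\sum_iz_i^2+b(\sum_iz_i)^2=0$, and $z=0$. So the solution is nondegenerate.
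\end{proof}

\section{An algorithm based on semidefinite programming}\label{sec:algorithm}
\subsection{The Gaussian value of a predicate}
The guarantee of our algorithm is the value of a game played on ordered partitions of $[k]$.

\begin{definition}
In a \emph{move}, an adversary chooses a block $A$ of the current ordered partition and coefficients $a_S\ge0$ for the cuts $S$ of $\varphi$. Some cut with $a_S>0$ must split $A$. We then sample independent standard Gaussians $Z_S$, put $g_i=\sum_Sa_SZ_S\one_S(i)$, and replace $A$ with the level sets of $g$ on $A$, in increasing order.

If all blocks of $\calP$ are singletons, let $\gamma_\varphi(\calP)$ be $1$ if their order satisfies $\varphi$, and $0$ otherwise. For any other $\calP$, let $\gamma_\varphi(\calP)$ be the infimum, over all moves, of the expectation of $\gamma_\varphi$ after the move. Let $\gamma(\varphi)$ be the value of the partition with one block, and let $\gamma(\Pi)=\min_{\varphi\in\Pi}\gamma(\varphi)$.
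\end{definition}

\begin{theorem}\label{thm:algorithm}
There is a randomized polynomial-time algorithm that, given $\varepsilon\in[1/n,1/2]$ and a $(1-\varepsilon)$-satisfiable instance of $\CSP(\Pi)$, satisfies in expectation at least a
\[
\gamma(\Pi)-O\Bigl(\frac{\log\log n}{\log(1/\varepsilon)}\Bigr)
\]
fraction of the constraints. In particular, $\anear(\Pi)\ge\gamma(\Pi)$.
\end{theorem}

The constants in $O(\cdot)$ depend only on $k$. We may assume that $n$ is large and $\varepsilon\le\log^{-8}n$, since otherwise the bound is trivial. As usual, we ignore the exponentially small numerical errors in solving semidefinite programs.

\subsection{The algorithm}
We maintain an ordered partition of the variables into \emph{clusters}, starting with a single cluster. It induces an ordered partition $\calP_C$ of the positions of each constraint $C$. If $A$ is a block of $\calP_C$, we call $S\subseteq A$ \emph{legal} if it is the intersection of $A$ with a cut of the predicate of $C$. We perform $R=\lceil30\ln n\rceil$ rounds, and then order each remaining cluster arbitrarily. A round has three steps.
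\begin{enumerate}
\item For each cluster $U$ with $|U|\ge2$, solve the following semidefinite program. It has a vector $e_u$ for each $u\in U$. For each constraint $C$ whose positions in $U$ form a block $A$ with $|A|\ge2$, it has a distribution $\lambda_{C,A}$ on all subsets of $A$. The conditions are
\[
\langle e_{v_i},e_{v_j}\rangle=\Pr_{S\sim\lambda_{C,A}}(i,j\in S)\ \text{ for }i,j\in A,\qquad\|e_u-e_v\|\le1,\qquad\sum_{u,v\in U}\|e_u-e_v\|^2\ge\tfrac49|U|^2.
\]
The objective is to minimize $\sum_C\wt(C)\Pr_{S\sim\lambda_{C,A}}(S\text{ is not legal})$.
\item For a width $h$, let $r_{C,A,S}=\sqrt{\lambda_{C,A}(S)}/h$, and define
\[
F=\sum_{C,A,S}\wt(C)\,\frac{r_{C,A,S}}{1+r_{C,A,S}},\qquad E=\sum_{C,A,S}\wt(C)\,\frac{r_{C,A,S}}{(1+r_{C,A,S})^2}.
\]
The sums run over all clusters and all $S$ with $\varnothing\ne S\subsetneq A$. Among the widths $h=e^{-s}$, with $s$ an integer in $[0,\frac14\ln(1/\varepsilon)]$, choose one that minimizes $E/(F+1/R)$.
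\item Independently for each cluster $U$, sample a standard Gaussian vector $Z$ and put $g_u=\langle e_u,Z\rangle$. Divide the line into intervals of length $h$, with a uniformly random shift. Split $U$ into new clusters according to the interval that contains $g_u$, and order them from left to right.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:algorithm}}
\paragraph{Illegal sets have small weight}
Consider the first $\lfloor|U|/2\rfloor$ variables of $U$ in an optimal ordering. The indicator of this set is a feasible solution for $U$, and it pays only for violated constraints. A constraint meets at most $k$ clusters, so the optimal values of the programs add up to at most $k\varepsilon$. Since $h\ge\varepsilon^{1/4}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:illegal}
\sum_{C,A,S:\ S\text{ not legal}}\wt(C)\,r_{C,A,S}=O(\sqrt\varepsilon/h)=O(\varepsilon^{1/4}).
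\end{equation}

\paragraph{The choice of the width}
As functions of $s=\ln(1/h)$, the quantities in Step~2 satisfy $dF/ds=E$ and $0\le F\le2^k$. So the integral of $E/(F+1/R)$ over all $s$ is at most $\ln(1+2^kR)$. The integrand changes by at most a constant factor when $s$ changes by at most $1$. Therefore, the chosen width satisfies
\begin{equation}\label{eq:width}
E\le\theta\,(F+1/R),\qquad\text{where }\theta=O\Bigl(\frac{\log\log n}{\log(1/\varepsilon)}\Bigr).
\end{equation}

\paragraph{Progress}
Step~3 separates two variables whose vectors are at distance $\rho$ with probability $\Exp\min(1,\rho|Z_1|/h)\ge\frac14\min(1,\rho/h)$, where $Z_1$ is a standard Gaussian. This has two consequences. First, the probability is at least $\rho^2/4$. So each round multiplies the expected number of unseparated pairs by at most $8/9$, and all final clusters are singletons with probability at least $1-1/n$.

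Second, if $S$ separates $i,j\in A$, then $\|e_{v_i}-e_{v_j}\|^2\ge\lambda_{C,A}(S)$. So the expected number of pairs of positions separated in the round, averaged over the constraints, is $\Omega(F)$. A constraint has fewer than $k^2$ pairs. Hence,
\begin{equation}\label{eq:progress}
\sum_{\text{rounds}}\Exp F=O(1).
\end{equation}

\paragraph{Comparison with a move}
Fix $C$ and a block $A$, and write $r_S=r_{C,A,S}$. The vector $(g_{v_i})_{i\in A}$ has the same law as $\sum_{S\subseteq A}\sqrt{\lambda_{C,A}(S)}\,Z_S\one_S$. Call a nonempty proper subset $S$ of $A$ \emph{heavy} if it is legal and $r_S\ge1$, and \emph{light} otherwise. Write $g=g'+g''$, where $g'$ collects the heavy terms. If there is a heavy set, then splitting $A$ into the level sets of $g'$ is a move. If there is none, this leaves $A$ unchanged. In both cases, the expectation of $\gamma_\varphi(\calP_C)$ does not decrease.

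We bound the probability that Step~3 treats a pair $i,j\in A$ differently from $g'$. Note that $\Exp|g''_i-g''_j|\le h\sum_{S\text{ light}}r_S$. If no heavy set separates $i$ and $j$, then $g'_i=g'_j$, and Step~3 separates them with probability at most $\sum_{S\text{ light}}r_S$. If a heavy set $S_0$ separates them, then a disagreement requires $|g'_i-g'_j|\le h+|g''_i-g''_j|$. The Gaussian $g'_i-g'_j$ is independent of $g''$ and has standard deviation at least $hr_{S_0}$. So a disagreement has probability at most $1/r_{S_0}+\sum_{S\text{ light}}r_S$. Since $\min(r,1/r)\le4r/(1+r)^2$, splitting $A$ in Step~3 decreases the expectation of $\gamma_\varphi(\calP_C)$ by at most
\[
O\Bigl(\sum_S\frac{r_S}{(1+r_S)^2}+\sum_{S\text{ not legal}}r_S\Bigr).
\]

\paragraph{Conclusion}
Reveal the randomness of Step~3 one cluster at a time. By the last bound and~\eqref{eq:illegal}, a round decreases the expectation of $\sum_C\wt(C)\,\gamma_\varphi(\calP_C)$ by $O(E+\varepsilon^{1/4})$. By~\eqref{eq:width} and~\eqref{eq:progress}, the total decrease is $O(\theta+R\varepsilon^{1/4})$. This is $O(\theta)$, because $\varepsilon\le\log^{-8}n$. The sum starts at no less than $\gamma(\Pi)$. When all clusters are singletons, it equals the weight of the satisfied constraints. \qed

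\section{Analysis of Betweenness and of ordering CSPs of arity 3}
\subsection{Betweenness}
\begin{proof}[Proof of Theorem~\ref{thm:btw}]
The cuts of $\Btw_k$ are the sets $\{1,\dots,i\}$ and their complements. In any move, the difference $g_{i+1}-g_i$ involves only $\{1,\dots,i\}$ and its complement. So these differences are independent centered Gaussians, some of them possibly zero. It follows that, almost surely, all blocks are intervals, and the order of $i$ and $i+1$ is decided by an independent fair coin when they are first separated. The predicate holds exactly when all $k-1$ coins agree. Hence, $\gamma(\Btw_k)=2^{2-k}$, and Theorem~\ref{thm:algorithm} gives the algorithm.

For the upper bound, suppose that $\Btw_k$ implies a clause $x_i>\min_{j\in A}x_j$. Then $A$ contains an index smaller than $i$ and an index larger than $i$. Now list the indices by repeatedly taking the smallest or the largest one not yet listed. All $2^{k-1}$ orders obtained in this way satisfy every such clause, and thus satisfy the $L$-relaxation. By~\eqref{eq:counting} and Theorems~\ref{thm:main} and~\ref{thm:beta}, we get $\anear(\Btw_k)\le2/2^{k-1}$.

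Finally, $\Btw_k$ implies no clause $x_i<x_j$. Its precedence relaxation is therefore constant-true, and~\eqref{eq:counting} bounds the guarantee of the framework by $2/k!$.
\end{proof}

\begin{corollary}\label{cor:no-relaxation}
Let $\varphi'$ be a relaxation of Betweenness other than the constant-true predicate, and let $c,\eta>0$. No randomized polynomial-time algorithm, given a $(1-\log^{-c}n)$-satisfiable instance of Betweenness, satisfies a $9/10+\eta$ fraction of the relaxed constraints in expectation.
\end{corollary}
\begin{proof}
Let $\calG$ have variable set $\bbZ_5$ and the ten constraints $\Btw_3(v\mp1,v,v\pm1)$. Let $S$ be empty with probability $1/2$, and a random pair $\{a,a+1\}$ otherwise. Then $S$ induces a cut on every constraint. The six possible vectors $(1,\one_S)$ are linearly independent, because the cycle is odd. So the moments of $S$ form a nondegenerate cut solution.

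The predicate $\varphi'$ rejects some order in which $x_2$ is first or last. In every ordering of $\bbZ_5$, the four constraints centered at the first and last variables exhibit all four such orders. Thus, $\val'(\calG)\le9/10$. Apply Theorem~\ref{thm:reduction} as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Ordering CSPs of arity 3}
\begin{proof}[Proof of Theorem~\ref{thm:arity3}]
If every variable can come first, or every variable can come last, then $\varphi$ is resistant by Example~\ref{ex:designs}. So suppose that one variable is never first and one is never last. If they are the same variable, then $\varphi$ is Betweenness or a single order, and a single order is a precedence predicate.

Otherwise, we may assume that $x_2$ is never first and $x_1$ is never last. The satisfying orders are then among
\[
x_1<x_2<x_3,\qquad x_1<x_3<x_2,\qquad x_3<x_1<x_2.
\]
Every nonempty subset of these orders defines a precedence predicate, except for
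\[
\varphi=(x_1<x_2<x_3)\vee(x_3<x_1<x_2).
\]
This is the predicate $\varphi_6$ in the analysis of arity~3 in~\cite{Mak26}, where it is shown that $p^*(\varphi_L\to\varphi)=1/3$. By Theorems~\ref{thm:main} and~\ref{thm:beta}, it is resistant as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMW15} P.~Austrin, R.~Manokaran, and C.~Wenner. On the NP-hardness of approximating ordering-constraint satisfaction problems. \emph{Theory of Computing}, 11, 2015.
\bibitem{AM09} P.~Austrin and E.~Mossel. Approximation resistant predicates from pairwise independence. \emph{Computational Complexity}, 18(2):249--271, 2009.
\bibitem{BV19} M.~Bafna and N.~Vyas. Imperfect gaps in Gap-ETH and PCPs. In \emph{Computational Complexity Conference}, 2019.
\bibitem{BartoKozik} L.~Barto and M.~Kozik. Robustly solvable constraint satisfaction problems. \emph{SIAM Journal on Computing}, 45(4):1646--1669, 2016.
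\bibitem{BK10} M.~Bodirsky and J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{Journal of the ACM}, 57(2), 2010.
\bibitem{CS98} B.~Chor and M.~Sudan. A geometric approach to betweenness. \emph{SIAM Journal on Discrete Mathematics}, 11(4):511--523, 1998.
\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canadian Journal of Mathematics}, 11:34--38, 1959.
\bibitem{ENSS98} G.~Even, J.~Naor, B.~Schieber, and M.~Sudan. Approximating minimum feedback sets and multicuts in directed graphs. \emph{Algorithmica}, 20(2):151--174, 1998.
\bibitem{GT06} A.~Gupta and K.~Talwar. Approximating unique games. In \emph{Symposium on Discrete Algorithms}, 2006.
\bibitem{GHMRC} V.~Guruswami, J.~H{\aa}stad, R.~Manokaran, P.~Raghavendra, and M.~Charikar. Beating the random ordering is hard: Every ordering CSP is approximation resistant. \emph{SIAM Journal on Computing}, 40(3):878--914, 2011.
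\bibitem{GZ12} V.~Guruswami and Y.~Zhou. Tight bounds on the approximability of almost-satisfiable Horn SAT and exact hitting set. \emph{Theory of Computing}, 8, 2012.
\bibitem{IM12} M.~Isaksson and E.~Mossel. Maximally stable Gaussian partitions with discrete applications. \emph{Israel Journal of Mathematics}, 189:347--396, 2012.
\bibitem{KSTW} S.~Khanna, M.~Sudan, L.~Trevisan, and D.~P. Williamson. The approximability of constraint satisfaction problems. \emph{SIAM Journal on Computing}, 30(6):1863--1920, 2001.
\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{Symposium on Theory of Computing}, pages 767--775, 2002.
\bibitem{Mak12} Y.~Makarychev. Simple linear time approximation algorithm for betweenness. \emph{Operations Research Letters}, 40(6):450--452, 2012.
\bibitem{Mak26} Y.~Makarychev. Approximation algorithms for satisfiable and nearly satisfiable ordering CSPs. arXiv:2603.30020, 2026.
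\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: Invariance and optimality. \emph{Annals of Mathematics}, 171(1):295--341, 2010.
\bibitem{ODonnell} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, \url{https://github.com/openai/math}, September 2026.
\bibitem{Raghavendra} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? In \emph{Symposium on Theory of Computing}, pages 245--254, 2008.
\bibitem{Seymour} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15(2):281--288, 1995.
\bibitem{TY14} S.~Tamaki and Y.~Yoshida. Robust approximation of temporal CSP. In \emph{APPROX/RANDOM}, 2014.
\bibitem{Trevisan} L.~Trevisan. Approximation algorithms for unique games. \emph{Theory of Computing}, 4, 2008.
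\bibitem{VC71} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and its Applications}, 16(2):264--280, 1971.
\end{thebibliography}

\end{document}
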